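\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PMF}{\operatorname{PMF}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\obl}{\mathrm{Obl}}
\newcommand{\orz}{\mathrm{Hor}}
\newcommand{\vrt}{\mathrm{Vert}}
\newcommand{\strict}{\rightsquigarrow}
\newcommand{\heading}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A short proof of the staircasing phenomenon for a second order
regularization of the Perona-Malik functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

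\begin{document}
\maketitle

\begin{abstract}
Gobbino and Picenni proved that minimizers of the one-dimensional Perona-Malik
functional, with a fidelity term and a small second order perturbation, look
like explicit staircases at a suitable scale. They also found the asymptotics of
the minimum values, and the limit of minimizers in the strict and in the varifold
sense.

We give a short and self-contained proof of these three theorems, under the same
assumptions. It uses neither Gamma-convergence nor local minimizers of a limit
problem. One comparison, made on the unit interval of largest energy, gives
uniform bounds. A calibration inequality, applied directly to the regularized
minimizers, gives the staircase. The global results follow by averaging.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020 (MSC2020):}
49J45, 35B25, 49Q20.

\medskip
\noindent\textbf{Key words:} Perona-Malik functional, singular perturbation,
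staircasing, blow-up, calibration, strict convergence, varifolds.
\end{abstract}

\section{Introduction}

This paper is about the minimizers in $H^2((0,1))$ of the functional
\begin{equation}\label{PMF}
\PMF_\ep(u):=\int_0^1\left\{\ep^{10}|\log\ep|^2u''(x)^2+\log\left(1+u'(x)^2\right)
+\beta(u(x)-f(x))^2\right\}dx,
\end{equation}
where $\ep\in(0,1)$, $\beta>0$, and $f\in C^1([0,1])$ is a given \emph{forcing
term}. The logarithm is the Lagrangian behind the equation of P.~Perona and
J.~Malik~\cite{PM}. It grows so slowly that the cheapest way of following $f$ is
to alternate almost flat and almost vertical pieces. The second order term puts a
price on each vertical piece, and thereby selects the size of the steps, which is
of order
\[
\omega=\omega(\ep):=\ep|\log\ep|^{1/2}.
\]

\heading{Previous results}
M.~Gobbino and N.~Picenni~\cite{GP1} made this picture rigorous. Their central
theorem says that all blow-ups of minimizers at scale $\omega$ converge, up to
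subsequences and in the strict sense, to translations of an explicit staircase.
Their proof goes through a limit functional on pure jump functions, in the spirit
of~\cite{ABG,BF} and of the two-scale analysis of~\cite{AM}. It requires
Gamma-convergence with compactness and control of boundary data, the
classification of entire and semi-entire local minimizers of the limit, and an
iteration on nested intervals that bounds the rescaled energy. The asymptotics of
minima is obtained separately, from four auxiliary minimum problems.

The blow-up theorem is the starting point of the finer analysis in~\cite{GP2}.
The same scheme was applied in~\cite{Pic} to the discrete functional, for which
the iteration is not needed. In~\cite{GP3} the staircases were shown to minimize
the limit functional by means of a calibration. For higher order perturbations
see~\cite{BrF}, and for a recent discussion of the scalings
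see~\cite[Section~6.2]{Bra}.

\heading{Our results}
We reprove the three main theorems of~\cite{GP1}, namely Theorems~2.2, 2.9
and~2.14 there, together with Corollary~2.13. Assumptions and conclusions are
unchanged. No result of the papers mentioned above is used in the proofs.

\heading{Overview of the technique}
We always work with the minimizers of (\ref{PMF}), rescaled by $\omega$, and we
compare them with only one kind of competitor, a smoothed step function with
steps of equal length.
\begin{itemize}
\item Let $Q$ be the largest energy of a unit interval. A competitor with one
step gives $Q\le C(1+Q^{1/4})$. This replaces the iteration, and it works up to
the boundary.

\item A calibration bounds the energy of an interval from below by the energy of
the optimal staircase, plus boundary terms, plus a nonnegative \emph{defect}. The
defect measures how far the steep pieces of the graph are from ideal jumps. A
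first comparison shows that the defect is bounded independently of the length of
the interval, so that almost ideal jumps exist. A second comparison, between two
distant almost ideal jumps, shows that the defect tends to zero. The staircase
can then be read off directly. This replaces Gamma-convergence, compactness and
classification.

\item The same inequalities give the energy and the total variation of long
intervals. Averaging over their position yields the two global theorems.
\end{itemize}

\heading{Origin of the ideas}
The splitting of the graph according to a threshold on the slope, the lower bound
on steep intervals and the cubic transitions come from~\cite{ABG,BF,GP1}. The
calibration by a truncated cubic is due to~\cite[Section~3]{GP3}, where the method
of~\cite{ABDM} is adapted to the limit functional. The choice of blow-up centers
by minimizing a distance is from~\cite[Section~5.2]{GP1}. Absorbing a maximal
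quantity is a standard device, and so is the comparison of long orbits with
calibrated ones in Aubry-Mather theory. For the equidistribution of energy in
pattern formation see~\cite{ACO}. Our contribution is the way these tools are
used at positive $\ep$, which makes the limit problem unnecessary.

\heading{Structure of the paper}
Section~\ref{sec:statements} contains the theorems. In Section~\ref{sec:setting}
we rescale the problem and state two propositions, from which the theorems are
deduced in Section~\ref{sec:main}. The propositions are proved in
Section~\ref{sec:core}. Section~\ref{sec:ext} contains some final comments.

\section{Statements}\label{sec:statements}

Throughout the paper $\beta>0$ and $f\in C^1([0,1])$ are fixed. The sublevel sets
of (\ref{PMF}) are bounded in $H^2((0,1))$, so the direct method provides
minimizers. For every $\ep\in(0,1)$ we let $u_\ep$ be any of them, and we set
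$m(\ep):=\PMF_\ep(u_\ep)$.

\begin{thm}[Asymptotic behavior of minima]\label{thm:min}
We have
\[
\lim_{\ep\to0^+}\frac{m(\ep)}{\omega^2}=
10\left(\frac{2\beta}{27}\right)^{1/5}\int_0^1|f'(x)|^{4/5}\,dx.
\]
\end{thm}

The description of minimizers uses the following terminology from~\cite{GP1}.
Functions that agree almost everywhere are identified.

\begin{defn}[Staircases and their translations]\label{defn:stair}
For $H>0$ and $V\in\re$ let $S_{H,V}(y):=2V\lfloor (y+H)/(2H)\rfloor$. The
\emph{oblique translations} of $S_{H,V}$, and its \emph{graph translations} of
horizontal and of vertical type, are the elements of
\begin{align*}
\obl(H,V)&:=\{S_{H,V}(\cdot-H\tau)+V\tau:\ |\tau|\le1\},\\
\orz(H,V)&:=\{S_{H,V}(\cdot-H\tau):\ |\tau|\le1\},\\
\vrt(H,V)&:=\{S_{H,V}(\cdot-H)+V(1-\tau):\ |\tau|\le1\}.
\end{align*}
\end{defn}

\begin{defn}[Strict convergence]
We say that $v_n\to v$ \emph{strictly} in $BV((a,b))$ if $v_n\to v$ in
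$L^1((a,b))$ and $|Dv_n|((a,b))\to|Dv|((a,b))$. If the domains of $v_n$ invade
$\re$, and this happens whenever $a$ and $b$ are not jump points of $v$, we say
that the convergence is \emph{locally strict} and we write $v_n\strict v$.
\end{defn}

The \emph{fake} and the \emph{true} blow-up with center $x$ are, respectively,
\[
w_{\ep,x}(y):=\frac{u_\ep(x+\omega y)-f(x)}{\omega},
\qquad
v_{\ep,x}(y):=\frac{u_\ep(x+\omega y)-u_\ep(x)}{\omega}.
\]

\begin{thm}[Blow-up of minimizers]\label{thm:BU}
Let $x_\ep\to x_0\in(0,1)$, and let
\begin{equation}\label{HV}
M:=f'(x_0),\qquad H:=\left(\frac{24}{\beta^2|M|^3}\right)^{1/5},\qquad V:=MH.
\end{equation}
If $M=0$, it is understood that $H=+\infty$ and that the three classes of
translations contain only the null function. Then the following statements hold.
\begin{enumerate}
\item \emph{(Fake blow-ups).} Every sequence $\ep_n\to0^+$ has a subsequence
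along which $w_{\ep,x_\ep}$ converges locally strictly to an element of
$\obl(H,V)$.

\item \emph{(True blow-ups).} Every sequence $\ep_n\to0^+$ has a subsequence
along which $v_{\ep,x_\ep}$ converges locally strictly to an element of
$\orz(H,V)\cup\vrt(H,V)$.

\item \emph{(All oblique translations occur).} For every $T_0\in\obl(H,V)$ there
are points $x_\ep'\in(0,1)$ such that $w_{\ep,x'_\ep}\strict T_0$ and
\begin{equation}\label{centers}
\limsup_{\ep\to0^+}\frac{|x_\ep'-x_\ep|}{\omega}\le H.
\end{equation}

\item \emph{(All graph translations occur).} For every
$T_0\in\orz(H,V)\cup\vrt(H,V)$ there are points $x_\ep'\in(0,1)$ such that
$v_{\ep,x'_\ep}\strict T_0$ and (\ref{centers}) holds.
\end{enumerate}
\end{thm}

\begin{cor}[Low-resolution blow-ups]\label{cor:low}
Let $x_\ep\to x_0\in(0,1)$, and let $\sigma_\ep\to0^+$ with
$\omega/\sigma_\ep\to0$. Then
$(u_\ep(x_\ep+\sigma_\ep y)-u_\ep(x_\ep))/\sigma_\ep$ converges to $f'(x_0)y$
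locally strictly and locally uniformly.
\end{cor}

In the last statement, and in the sequel, $p_\pm:=\max\{\pm p,0\}$.

\begin{thm}[Convergence to the forcing term]\label{thm:var}
As $\ep\to0^+$ the following statements hold.
\begin{enumerate}
\item \emph{(Strict convergence).} $u_\ep\to f$ strictly in $BV((0,1))$ and
uniformly in $[0,1]$.

\item \emph{(Convergence as varifolds).} For every continuous function
$\phi:[0,1]\times\re\times[-\pi/2,\pi/2]\to\re$,
\begin{multline*}
\int_0^1\phi(x,u_\ep,\arctan u_\ep')\sqrt{1+(u_\ep')^2}\,dx\\
\to\int_0^1\left\{\phi(x,f,0)+\phi\left(x,f,\tfrac\pi2\right)(f')_+
+\phi\left(x,f,-\tfrac\pi2\right)(f')_-\right\}dx.
\end{multline*}
\end{enumerate}
\end{thm}

\section{Functional setting and key estimates}\label{sec:setting}

Given $\ep$ and a center $x\in[0,1]$, on the interval
$\Omega:=[-x/\omega,(1-x)/\omega]$ we consider
\[
w:=w_{\ep,x},\qquad g(y):=\frac{f(x+\omega y)-f(x)}{\omega},\qquad z:=w-g.
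\]
Note that $|g'|\le\Lambda:=\max|f'|$. For every interval $I$ we set
\begin{gather*}
R(v,I):=\int_I\left\{\ep^6(v'')^2+\frac{1}{\omega^2}\log\left(1+(v')^2\right)\right\}dy,\\
F(v,I):=R(v,I)+\beta\int_I(v-g)^2\,dy,
\end{gather*}
and we omit $v$ when $v=w$. A change of variable shows that $w$ minimizes
$F(\cdot,\Omega)$ in $H^2(\Omega)$, and that $m(\ep)=\omega^3F(\Omega)$.

\begin{prop}[Uniform bounds]\label{prop:bounds}
There are $K>0$ and $\ep_0>0$, depending only on $\beta$ and $\Lambda$, such that
for every $\ep<\ep_0$, every center, and every interval $I\subseteq\Omega$ of
length $1$,
\[
F(I)\le K,\qquad\int_I|w'|\,dy\le K,\qquad\sup_I|z|\le K.
\]
\end{prop}

\begin{prop}[Local behavior of minimizers]\label{prop:local}
Let $\ep_n\to0^+$ and $x_n\to x_0\in(0,1)$. Let $w_n$ and $F_n$ correspond to
$\ep_n$ and to the center $x_n$, let $M,H,V$ be given by (\ref{HV}), and assume
that $M\ge0$. Then the following statements hold.
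\begin{enumerate}
\item \emph{(Almost monotonicity).} $\int_{-L}^L(w_n')_-\,dy\to0$ for every $L>0$.

\item \emph{(Staircase profile).} A subsequence of $w_n$ converges to some
$T\in\obl(H,V)$, uniformly on compact sets that contain no jump point of $T$.

\item \emph{(Mean energy).} There is a constant $C$ such that, for all large $L$,
\[
\limsup_{n\to\infty}|F_n((0,L))-\mu L|\le C,
\qquad\text{where}\quad
\mu:=10\left(\frac{2\beta}{27}\right)^{1/5}|M|^{4/5}.
\]
\end{enumerate}
\end{prop}

The case $M<0$ is reduced to this one by changing the sign of $f$ and $u_\ep$. In
particular, statement~(3) holds for every $M$.

\section{Proofs of main results}\label{sec:main}

In this section we take Propositions~\ref{prop:bounds} and~\ref{prop:local} for
granted. We use twice the identity
\begin{equation}\label{TV}
\int_a^b|v'|\,dy=v(b)-v(a)+2\int_a^b(v')_-\,dy.
\end{equation}

\subsection{Blow-ups at standard resolution (Theorem~\ref{thm:BU})}

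By symmetry we can assume that $M\ge0$.

\heading{Compactness}
Take a subsequence with $w_n\to T$ as in Proposition~\ref{prop:local}, and let
$t_n\to t$ and $h_n\to h$ be real numbers. The functions $w_n(\cdot+t_n)-h_n$ are
locally uniformly bounded, and they converge to the nondecreasing function
$T(\cdot+t)-h$ at its continuity points. Hence (\ref{TV}) and almost monotonicity
give
\begin{equation}\label{shift}
w_n(\cdot+t_n)-h_n\strict T(\cdot+t)-h.
\end{equation}
With $t_n=h_n=0$ this is statement~(1). If $M=0$, then also $w_n(0)\to0$. In this
case both families of blow-ups tend to $0$, and the theorem holds with
$x'_\ep=x_\ep$. From now on $M>0$.

Let $\Gamma:=\{(t,h):T(t^-)\le h\le T(t^+)\}$ be the completed graph of $T$. By
Definition~\ref{defn:stair}, the oblique translations are exactly the functions
$T(\cdot+t)-Mt$, and the graph translations are exactly the functions
$T(\cdot+t)-h$ with $(t,h)\in\Gamma$. All of them satisfy
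\begin{equation}\label{periodic}
v(y+2H)=v(y)+2V,
\end{equation}
and so in both descriptions we can require that $|t|\le H$.

For small $\eta>0$ we have $w_n(\pm\eta)\to T(0^\pm)$. By almost monotonicity,
along a further subsequence $w_n(0)\to h$ with $(0,h)\in\Gamma$. The true blow-up
is $w_n-w_n(0)$, so statement~(2) follows from (\ref{shift}).

\heading{Realization of all translations}
Let $w_\ep$ and $g_\ep$ correspond to the center $x_\ep$. Set $h_\ep:=g_\ep$ for
statement~(3), and $h_\ep:=w_\ep$ for statement~(4). The relevant blow-up with
center $x_\ep+\omega t$ is then $w_\ep(\cdot+t)-h_\ep(t)$. For small $\ep$, let
$t_\ep$ minimize in $[-2H,2H]$ the continuous function
\[
\theta_\ep(t):=(|t|-H)_++\int_{-H}^H|w_\ep(y+t)-h_\ep(t)-T_0(y)|\,dy.
\]
We claim that $\theta_\ep(t_\ep)\to0$. It is enough to check this along sequences
for which $w_n\to T$ as above. Write $T_0=T(\cdot+t)-h$ with $|t|\le H$, and with
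$h=Mt$ in case~(3) or $(t,h)\in\Gamma$ in case~(4). There is a sequence $t_n\to t$
with $h_{\ep_n}(t_n)\to h$. Indeed, in case~(3) we take $t_n=t$, and in case~(4)
we apply the intermediate value theorem, recalling that
$w_n(t\pm\eta)\to T(t^\pm)$ for every small $\eta>0$. Now (\ref{shift}) gives
$\theta_{\ep_n}(t_n)\to0$, and the claim follows.

Therefore $x'_\ep:=x_\ep+\omega t_\ep$ satisfies (\ref{centers}). By
statements~(1) and~(2), the blow-ups with these centers converge locally strictly
along a subsequence of any sequence. Every limit satisfies (\ref{periodic}) and
agrees with $T_0$ in $(-H,H)$, and hence it is $T_0$. \qed

\subsection{Asymptotic behavior of minima (Theorem~\ref{thm:min})}

\begin{lemma}[Averaging]\label{lem:avg}
Let $\omega_n\to0^+$, let $\rho\in C([0,1])$, and let $\rho_n\ge0$ be functions
on $(0,1)$, extended by zero, whose mean on every interval of length $\omega_n$
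is at most $K$. For positive integers $L$, let $\rho_{n,L}(x)$ be the mean of
$\rho_n$ on $(x,x+L\omega_n)$. Assume that
\[
\lim_{L\to\infty}\limsup_{n\to\infty}|\rho_{n,L}(x)-\rho(x)|=0
\qquad\forall x\in(0,1).
\]
Then $\int_0^1h\rho_n\,dx\to\int_0^1h\rho\,dx$ for every $h\in C([0,1])$.
\end{lemma}

\begin{proof}
For fixed $L$ we have $\int_0^1h(\rho_n-\rho_{n,L})\,dx\to0$. This follows from
Fubini's theorem, because $h$ is uniformly continuous, $\rho_n$ is bounded in
$L^1$, and its integral on $(0,L\omega_n)$ tends to $0$. Since
$0\le\rho_{n,L}\le K$, Fatou's lemma gives
\[
\limsup_{n\to\infty}\left|\int_0^1h(\rho_n-\rho)\,dx\right|\le
\|h\|_\infty\int_0^1\limsup_{n\to\infty}|\rho_{n,L}-\rho|\,dx.
\]
The right-hand side tends to $0$ as $L\to\infty$, by dominated convergence.
\end{proof}

Given $\ep_n\to0^+$, let $\omega_n:=\omega(\ep_n)$, and let $\rho_n$ be the
integrand of $\PMF_{\ep_n}(u_{\ep_n})$ divided by $\omega_n^2$. For large $n$ we
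have $\rho_{n,L}(x)=F_n((0,L))/L$, where the center is $x$. By
Proposition~\ref{prop:bounds} and statement~(3) of Proposition~\ref{prop:local},
the lemma applies with $\rho=10(2\beta/27)^{1/5}|f'|^{4/5}$. The choice $h\equiv1$
proves the theorem. \qed

\subsection{Convergence to the forcing term (Theorem~\ref{thm:var})}

\heading{Strict convergence}
The bound $|z|\le K$ means that
\begin{equation}\label{uniform}
\|u_\ep-f\|_\infty\le K\omega.
\end{equation}
Together with (\ref{TV}) and almost monotonicity, it also shows that for every
sequence of centers $x_n\to x_0\in(0,1)$
\begin{equation}\label{meanTV}
\limsup_{n\to\infty}\left|\int_0^L|w_n'|\,dy-|f'(x_0)|L\right|\le2K.
\end{equation}
Hence Lemma~\ref{lem:avg} applies with $\rho_n=|u_{\ep_n}'|$ and $\rho=|f'|$, and
yields $\int h|u_\ep'|\to\int h|f'|$ for every $h\in C([0,1])$. The case
$h\equiv1$ completes the proof of statement~(1).

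\heading{Varifold convergence}
We also have $\int hu_\ep'\to\int hf'$. For $h\in C^1$ this follows from
(\ref{uniform}) after integrating by parts, and for continuous $h$ by density,
because $u_\ep'$ is bounded in $L^1$. Therefore
\begin{equation}\label{pm}
\int_0^1h\,(u_\ep')_\pm\,dx\to\int_0^1h\,(f')_\pm\,dx
\qquad\forall h\in C([0,1]).
\end{equation}
Let us write
\[
\phi(x,s,\arctan p)\sqrt{1+p^2}=\phi(x,s,0)+\phi\left(x,s,\tfrac\pi2\right)p_+
+\phi\left(x,s,-\tfrac\pi2\right)p_-+r(x,s,p),
\]
and integrate with $(s,p)=(u_\ep(x),u_\ep'(x))$. By (\ref{uniform}) and
(\ref{pm}), the first three terms have the required limit. The remainder $r$ is
continuous, vanishes for $p=0$, and is $o(|p|)$ as $|p|\to\infty$, uniformly for
bounded $s$. Thus for every $\eta>0$ there is $C_\eta$ such that, for bounded $s$,
\[
|r(x,s,p)|\le\eta(1+|p|)+C_\eta\log(1+p^2).
\]
Since $u_\ep'$ is bounded in $L^1$ and $\int\log(1+(u_\ep')^2)\le m(\ep)\to0$,
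the integral of the remainder tends to $0$. \qed

\subsection{Low resolution blow-ups (Corollary~\ref{cor:low})}

Local uniform convergence follows from (\ref{uniform}). Given $a<b$, cover the
interval $x_\ep+\sigma_\ep(a,b)$ by $\lceil(b-a)\sigma_\ep/(L\omega)\rceil$
consecutive intervals of length $L\omega$, and apply (\ref{meanTV}) to one where
the variation of $u_\ep$ is largest. The limsup of the variation of the blow-ups
in $(a,b)$ is then at most $(b-a)(|f'(x_0)|+2K/L)$. We let $L\to\infty$, and
conclude by lower semicontinuity of the variation. \qed

\section{Asymptotic analysis of rescaled minimizers}\label{sec:core}

It remains to prove the two propositions. We set
\[
\alpha:=\frac{16}{\sqrt3},\qquad D:=\frac{1}{\ep^2|\log\ep|^2},\qquad
\kappa:=\frac{\log(1+D^2)}{|\log\ep|},
\]
so that $\ep^2D\to0$ and $\kappa\to4$. We always assume that $\ep$ is small in
terms of $\beta$ and $\Lambda$. In particular $D\ge\Lambda$, $1\le\kappa\le5$ and
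$|\log\ep|\ge1$. The points of
\[
A:=\{y\in\Omega:|w'(y)|>D\}
\]
are called \emph{steep}, and the components of $A$ are the \emph{steep intervals}.

\subsection{Preliminary lemmata}

\begin{lemma}[Estimates from below]\label{lem:below}
Let $I\subseteq\Omega$ be an interval.
\begin{enumerate}
\item We have $|A\cap I|\le\ep^2R(I)$ and
$\int_I\min\{|w'|,D\}\,dy\le|\log\ep|^{-1/3}(|I|+2R(I))$.

\item If $I\not\subseteq A$, then $\int_I(|w'|-D)_+\,dy\le R(I)^2$.

\item If $I$ is a steep interval with $|w'|=D$ at both endpoints, then
\[
R(I)\ge\alpha\left(\frac\kappa4\right)^{3/4}\left(\int_I(|w'|-D)\,dy\right)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every $\eta>0$, the measure of $I\cap\{|w'|>\eta\}$ is at most
$\omega^2R(I)/\log(1+\eta^2)$. The choice $\eta=D$ gives the first inequality.
For $\eta=|\log\ep|^{-1/3}$ this measure is at most
$2\omega^2R(I)/\eta^2=2\eta R(I)/D$, which gives the second one.

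(2) The function $q:=(|w'|-D)_+$ vanishes somewhere in $I$. Moreover
$|q'|\le|w''|$, and $q'=0$ almost everywhere outside $A$. Hence
$\sup_Iq\le|A\cap I|^{1/2}\|w''\|_{L^2(I)}$, and
\[
\int_Iq\,dy\le|A\cap I|^{3/2}\|w''\|_{L^2(I)}\le
\left(\ep^2R(I)\right)^{3/2}\left(\ep^{-6}R(I)\right)^{1/2}=R(I)^2.
\]

(3) Let $\gamma$ be the midpoint of $I$, and $J:=\int_Iq$. Since $q$ vanishes at
the endpoints, $J=-\int_I(y-\gamma)q'\,dy$, and so
$12J^2\le|I|^3\int_I(w'')^2$. By the AM-GM inequality
\[
R(I)\ge\frac{12\ep^6J^2}{|I|^3}+3\cdot\frac{\kappa|I|}{3\ep^2}\ge
4\left(\frac{12\kappa^3J^2}{27}\right)^{1/4}
=\alpha\left(\frac\kappa4\right)^{3/4}J^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Ramps]\label{lem:ramp}
Let $|J|\le1/\ep$ and $|p|\le D$. There are $\lambda\le2\ep^2(1+|J|^{1/2})$ and
$r\in H^2((0,\lambda))$ such that
\[
(r,r')(0)=(0,p),\qquad(r,r')(\lambda)=(J,0),\qquad|r|\le|J|+1,
\]
and $R(r,(0,\lambda))\le C(1+|J|^{1/2})$ with an absolute constant $C$. Moreover
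$R(r,(0,\lambda))\le\alpha|J|^{1/2}+o(1)$ as $\ep\to0^+$, uniformly in $p$ and
for $J$ in bounded sets.
\end{lemma}

\begin{proof}
On an initial interval of length $\ep^4D$ we let $r'$ go linearly from $p$ to $0$.
This costs at most $(1+\kappa)\ep^2D=o(1)$, and here $|r|\le(\ep^2D)^2=o(1)$.
The height that remains to be covered is $J_1=J+o(1)$. If $J_1\neq0$, we cover it
on an interval of length $\lambda_1:=\ep^2(3|J_1|)^{1/2}$ with the cubic
$J_1(3t^2-2t^3)$, where $t\in[0,1]$ is the normalized variable. On this interval
$\int(r'')^2=12J_1^2/\lambda_1^3$ and $|r'|\le3|J_1|/(2\lambda_1)$, so the cost is
at most
\[
|J_1|^{1/2}\left\{\frac4{\sqrt3}+\sqrt3\,\frac{\log(1+|J_1|\ep^{-4})}{|\log\ep|}\right\}.
\]
The factor in braces is bounded for $|J|\le1/\ep$. For bounded $J$ it is at most
$4/\sqrt3+4\sqrt3+o(1)=\alpha+o(1)$.
\end{proof}

\begin{lemma}[Comparison with a step function]\label{lem:comp}
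Let $[a,b]\subseteq\Omega$, let $N$ be a positive integer, and let
$\ell:=(b-a)/N$.
\begin{enumerate}
\item Assume that $1\le\ell\le3$ and $0\le Z\le1/(2\ep)$, and that each of $a$
and $b$ is either an endpoint of $\Omega$ or a non-steep point where $|z|\le Z$.
Then $F((a,b))\le C(N+Z^{1/2})$, with $C$ depending only on $\beta$ and $\Lambda$.

\item In the setting of Proposition~\ref{prop:local}, assume that $a$ and $b$ are
not steep, and that $a$, $b$, $z(a)$, $z(b)$, $1/\ell$ stay bounded as
$n\to\infty$. Then
\begin{equation}\label{sharp}
F((a,b))\le(b-a)\Phi(\ell)-\alpha\sqrt{M\ell}
+\alpha\left|z(a)-\tfrac{M\ell}2\right|^{1/2}
+\alpha\left|z(b)+\tfrac{M\ell}2\right|^{1/2}+o(1),
\end{equation}
where
\[
\Phi(\ell):=\alpha\left(\frac M\ell\right)^{1/2}+\frac{\beta M^2\ell^2}{12}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $(a,b)$ into $N$ intervals of length $\ell$. Let $v$ be the step function
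that is equal, in each of them, to the value of $g$ at the midpoint. Replace each
jump of $v$ by a ramp with $p=0$. Join the data $(w(a),w'(a))$ to the first step
by a ramp, and the data at $b$ to the last step by a reflected ramp. At an
endpoint of $\Omega$ there is nothing to match, and we omit the ramp. In both
cases of the lemma the heights are at most $1/\ep$ and the lengths at most
$4\ep^{3/2}$, so the ramps do not overlap. The resulting function $\tilde v$,
extended by $w$ outside $(a,b)$, belongs to $H^2(\Omega)$. By minimality
$F((a,b))\le F(\tilde v,(a,b))$.

(1) We have $|v-g|\le2\Lambda$. The inner ramps have height at most $3\Lambda$,
and the outer ones at most $Z+2\Lambda$. On a ramp of height $J$ the fidelity
term is at most $C\ep^2(1+|J|^{1/2})(1+|J|)^2\le C(1+|J|^{1/2})$, because
$|J|\le1/\ep$. The estimate now follows from Lemma~\ref{lem:ramp}.

(2) Here $N$ is bounded, and $g'\to M$ uniformly on bounded sets. Up to $o(1)$,
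the $N-1$ inner ramps have height $M\ell$, the outer ones have heights
$|z(a)-M\ell/2|$ and $|z(b)+M\ell/2|$, and the fidelity term of $\tilde v$ is
$N\beta M^2\ell^3/12$. We conclude by the last assertion of Lemma~\ref{lem:ramp}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounds}}

Here constants depend only on $\beta$ and $\Lambda$. Statement~(1) of
Lemma~\ref{lem:comp}, with $[a,b]=\Omega$, $N=\lfloor1/\omega\rfloor$ and $Z=0$,
gives $F(\Omega)\le C/\omega$. Let $Q$ be the maximum of $F(I)$ over all intervals
$I\subseteq\Omega$ of length $1$, so that $Q\le C/\omega$. Each such interval
contains a point where
\[
\omega^{-2}\log\left(1+(w')^2\right)+\beta z^2\le Q.
\]
We call these points \emph{good}. At a good point $\log(1+(w')^2)\le C\omega$, so
the point is not steep, and $|z|\le Z:=(Q/\beta)^{1/2}\le1/(2\ep)$.

Let $[t,t+1]$ realize the maximum. Choose a good point $a\in[t-1,t]$, unless this
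interval is not contained in $\Omega$, in which case let $a$ be the left endpoint
of $\Omega$. Choose $b\in[t+1,t+2]$ in the same way. Statement~(1) of
Lemma~\ref{lem:comp}, now with $N=1$, gives
\[
Q\le F((a,b))\le C\left(1+Q^{1/4}\right).
\]
Hence $Q\le C$. The bound on $\int_I|w'|$ follows from statements~(1) and~(2) of
Lemma~\ref{lem:below}. Finally, starting from a good point of $I$, we get
$\sup_I|z|\le Z+\int_I|w'|+\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}

We omit the index $n$. The points $a,b$ may depend on $n$, but they always stay
in a bounded set, and $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$,
uniformly on that set. The constants $C$ may depend on $\beta,\Lambda,M$, but not
on $n$ or on the bounded set.

By Proposition~\ref{prop:bounds} and Lemma~\ref{lem:below}, every unit interval
contains non-steep points, and
\begin{equation}\label{small}
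|A\cap(a,b)|=o(1),\qquad\int_a^b\min\{|w'|,D\}\,dy=o(1).
\end{equation}

\heading{The case $M=0$}
For non-steep points with $b-a\ge1$, estimate (\ref{sharp}) with $N=1$ reads
\begin{equation}\label{flat}
F((a,b))\le\alpha|z(a)|^{1/2}+\alpha|z(b)|^{1/2}+o(1).
\end{equation}
Since $|z|\le K$, for every $L\ge1$ we obtain $F((-2L,2L))\le C$ when $n$ is
large. Hence there are $a\in[-2L,-L]$ and $b\in[L,2L]$ where
$\omega^{-2}\log(1+(w')^2)+\beta z^2\le C/L$. These points are not steep, so
(\ref{flat}) gives $\limsup_nF((-L,L))\le CL^{-1/4}$. The left-hand side is
nondecreasing in $L$, and therefore it vanishes for every $L$. Thus
$\int_{-L}^Lw^2\to0$, and $\int_{-L}^L|w'|\to0$ by Lemma~\ref{lem:below}. All
three statements follow.

\heading{The calibration}
From now on $M>0$. The function $\Phi$ has a unique minimum point in
$(0,+\infty)$, given by $\ell^5=9\alpha^2/(\beta^2M^3)$, namely $\ell=2H$. The
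minimum value is $\Phi(2H)=\frac53\beta V^2=\mu$. We set
\[
\Psi(t):=\frac1M\int_0^t(\mu-\beta\xi^2)_+\,d\xi,
\qquad
d(s,t):=\alpha|t-s|^{1/2}-\Psi(t)+\Psi(s).
\]

\begin{lemma}[Calibration inequality]\label{lem:cal}
We have $d(s,t)\ge0$, with equality exactly when $s=t$ or $(s,t)=(-V,V)$.
Moreover, for every $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{stable}
d(s,t)\ge c_\delta|t-s|
\qquad\text{if }s,t\in[-K,K]\text{ and }|s+V|+|t-V|\ge\delta.
\end{equation}
\end{lemma}

\begin{proof}
The case $t\le s$ is clear, because $\Psi$ is nondecreasing. Let
$c:=(\mu/\beta)^{1/2}$, which is larger than $V$. If $-c\le s<t\le c$ and
$t-s=M\ell$, a direct computation gives
\[
d(s,t)=\ell\left\{\Phi(\ell)-\mu+\beta\left(\frac{s+t}2\right)^2\right\}.
\]
This is nonnegative, and it vanishes exactly when $\ell=2H$ and $s+t=0$. If $s<t$
are not both in $[-c,c]$, projecting them onto this interval preserves
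$\Psi(t)-\Psi(s)$ and strictly decreases $t-s$, so that $d(s,t)>0$. Finally,
$d(s,t)/|t-s|$ is continuous off the diagonal, and it tends to $+\infty$ as
$|t-s|\to0$ because $\Psi$ is Lipschitz. Hence (\ref{stable}) follows by
compactness.
\end{proof}

\heading{Estimate from below}
For large $n$, a steep interval $I=(a_I,b_I)$ that meets a given bounded set does
not reach the boundary of $\Omega$, and so $|w'|=D$ at both its endpoints. We set
\[
s_I:=z(a_I),\qquad t_I:=s_I+\int_I(w'-D\sign w')\,dy.
\]
Since $|g'|\le D$, the number $t_I$ lies between $z(a_I)$ and $z(b_I)$, hence in
$[-K,K]$, and $|z(b_I)-t_I|\le2D|I|$. By (\ref{small}),
\begin{equation}\label{ends}
\sum_{I\subseteq(a,b)}|z(b_I)-t_I|=o(1).
\end{equation}
The \emph{defect} of an interval is the nonnegative quantity
\[
\Delta(a,b):=\sum_{I\subseteq(a,b)}d(s_I,t_I),
\]
which is monotone with respect to inclusion.

Let $a<b$ be non-steep, and let $\Theta\in C^1(\re)$ be fixed. We integrate
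$\Theta'(z)z'$ over $(a,b)$. On the steep intervals we use (\ref{ends}). On the
remaining set $z'+M$ tends to $0$ in $L^1$, by (\ref{small}). We obtain
\begin{equation}\label{chain}
\Theta(z(b))-\Theta(z(a))=\sum_{I\subseteq(a,b)}[\Theta(t_I)-\Theta(s_I)]
-M\int_a^b\Theta'(z)\,dy+o(1).
\end{equation}
Since $R((a,b))$ stays bounded and $\kappa\to4$, statement~(3) of
Lemma~\ref{lem:below} gives
\[
R((a,b))\ge\alpha\sum_{I\subseteq(a,b)}|t_I-s_I|^{1/2}+o(1).
\]
Moreover $\beta z^2\ge\mu-M\Psi'(z)$. Adding these estimates, and using
(\ref{chain}) with $\Theta=\Psi$, we find
\begin{equation}\label{lower}
F((a,b))\ge\mu(b-a)+\Psi(z(b))-\Psi(z(a))+\Delta(a,b)+o(1).
\end{equation}

\heading{Estimate from above, and the mean energy}
Assume also that $b-a\ge2H$, and set
\[
E(a,b):=\alpha|z(a)-V|^{1/2}+\alpha|z(b)+V|^{1/2}.
\]
We use (\ref{sharp}) with $N=\lfloor(b-a)/(2H)\rfloor$. Then
$0\le\ell-2H\le C/(b-a)$, and so $\Phi(\ell)-\mu\le C/(b-a)^2$ because
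$\Phi'(2H)=0$. Therefore
\begin{equation}\label{upper}
F((a,b))\le\mu(b-a)-\alpha\sqrt{2V}+E(a,b)+C(b-a)^{-1/2}+o(1).
\end{equation}
Since $|z|\le K$, from (\ref{lower}) and (\ref{upper}) we get
$|F((a,b))-\mu(b-a)|\le C+o(1)$. Choosing $a\in[0,1]$ and $b\in[L-1,L]$, and
using Proposition~\ref{prop:bounds} for the two leftover pieces, we obtain
statement~(3).

By Lemma~\ref{lem:cal} we have $\Psi(V)-\Psi(-V)=\alpha\sqrt{2V}$ and
$|\Psi(t)-\Psi(s)|\le\alpha|t-s|^{1/2}$. Hence
$\Psi(z(b))-\Psi(z(a))\ge-\alpha\sqrt{2V}-E(a,b)$. Comparing (\ref{lower}) with
(\ref{upper}), we arrive at the key estimate
\begin{equation}\label{key}
\Delta(a,b)\le2E(a,b)+C(b-a)^{-1/2}+o(1).
\end{equation}

\heading{The defect vanishes}
We use (\ref{key}) twice. First, since $E$ is bounded, there is a constant $C_1$
such that $\limsup_n\Delta(-L,L)\le C_1$ for every $L$.

Fix $\delta>0$, and call a steep interval \emph{$\delta$-ideal} if
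$|s_I+V|+|t_I-V|<\delta$. Suppose that $(L,2L)$ contains no $\delta$-ideal
interval. We apply (\ref{chain}) with $\Theta(t)=t$, and with non-steep points
$a\in[L,L+1]$ and $b\in[2L-1,2L]$. By (\ref{stable}),
\[
M(L-2)-2K\le\sum_{I\subseteq(a,b)}|t_I-s_I|+o(1)\le\frac{C_1}{c_\delta}+o(1).
\]
If $L$ is large in terms of $\delta$, this is false for all large $n$. For such
$L$ and $n$ there is therefore a $\delta$-ideal interval in $(L,2L)$, and likewise
one in $(-2L,-L)$.

Now let $b$ be the left endpoint of the former, and $a$ the right endpoint of the
latter. These points are not steep, $|z(b)+V|\le\delta$, and
$|z(a)-V|\le\delta+o(1)$ by (\ref{ends}). Thus (\ref{key}) gives
\[
\limsup_{n\to\infty}\Delta(-L,L)\le4\alpha\sqrt\delta+CL^{-1/2}.
\]
The left-hand side is nondecreasing in $L$. Letting first $L\to\infty$ and then
$\delta\to0$, we conclude that
\begin{equation}\label{zero}
\lim_{n\to\infty}\Delta(-L,L)=0\qquad\forall L>0.
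\end{equation}

\heading{The staircase}
Call a steep interval a \emph{riser} if $|t_I-s_I|\ge V$. There are finitely many
risers, because $w$ has finite variation. On every bounded set, (\ref{stable})
and (\ref{zero}) have two consequences.
\begin{itemize}
\item For each $\delta>0$, all risers are $\delta$-ideal when $n$ is large, since
otherwise the defect would be at least $c_\delta V$. Hence $w$ increases on each
riser, and $z$ goes from $-V+o(1)$ to $V+o(1)$. The length of a riser is $o(1)$.

\item The other steep intervals are not $V$-ideal, so the sum of their heights
$|t_I-s_I|$ is $o(1)$. By (\ref{small}), the integral of $|w'|$ outside the risers
is $o(1)$.
\end{itemize}
This proves statement~(1). It also shows that on an interval of length $h$ that
meets no riser, $w$ is constant up to $o(1)$, and $z$ decreases by $Mh+o(1)$.
Since $|z|\le K$, every given interval of length $(2K+1)/M$ meets a riser when
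$n$ is large. Between two consecutive risers $z$ decreases by $2V+o(1)$, so their
distance is $2H+o(1)$.

Pass to a subsequence along which one riser shrinks to a point $y_0$. Then the
risers shrink to the points $y_k:=y_0+2kH$, with $k\in\mathbb Z$. At the right
endpoint of the riser near $y_k$ we have $w=g+z=My_k+V+o(1)$. Hence $w\to My_k+V$
locally uniformly in $(y_k,y_{k+1})$. Relabeling the points, we can assume that
$y_0+H=H\tau$ with $|\tau|\le1$, and then the limit is
$S_{H,V}(\cdot-H\tau)+V\tau$. This proves statement~(2). \qed

\section{Possible extensions}\label{sec:ext}

The assumption $x_0\in(0,1)$ was used only to ensure that the intervals $\Omega$
invade the real line. Hence Theorem~\ref{thm:BU} holds, with the same proof, for
$x_0\in\{0,1\}$ provided that $\min\{x_\ep,1-x_\ep\}/\omega\to\infty$. We have not
identified the profile at distance $O(\omega)$ from the boundary, which is
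discussed in~\cite[Remark~2.11]{GP1}. It is not part of the three theorems, and
our proof does not need it because Proposition~\ref{prop:bounds} holds up to the
boundary.

The form of the principal part enters essentially only through
Lemmata~\ref{lem:below} and~\ref{lem:ramp}. It is natural to ask whether the same
argument covers the other Lagrangians and the higher order perturbations proposed
in~\cite[Section~7]{GP1}. We have not checked this.

\end{document}
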